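\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Z{{\mathbb Z}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\SSL{{\mathrm{SSL}}}
\newcommand\va{{\varepsilon}}
\newcommand\La{{\Lambda}}
\newcommand\BB{{\mathcal B}}
\newcommand\LL{{\mathcal L}}
\newcommand\Ab{{\overline A}}
\newcommand\mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Weil representations over finite rings]{Abstract data and Heisenberg groups: Weil representations over arbitrary finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
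Let $A$ be a finite ring with involution and let $G=\SL_*^\va(2,A)$. For certain matrix rings of odd order, Cruickshank, Guti\'errez Frez and Szechtman showed that one particular abstract datum reproduces, on the subgroup generated by the Bruhat elements, the Weil representation arising from a Heisenberg group. We compare the two constructions over every finite ring and on the whole of $G$. We give necessary and sufficient conditions for a datum to define a Weil representation, and show that every normalized Weil representation comes from a datum. If $A$ has an $\va$-symmetric unit and no simple quotient with centre $\F_2$ or $\F_4$, then every datum defines a Weil representation of $G$. For general rings this is false. Along the way we find the index and a presentation of the subgroup generated by the Bruhat elements.
\end{abstract}

\maketitle

\section{Introduction}

The representations that Weil \cite{W} attached to symplectic groups over local fields have counterparts over finite fields \cite{Ge} and finite rings. Over rings they have been built in two ways. One lets the group act on a Heisenberg group and rescales the resulting intertwining operators, as in \cite{CMS}. The other, due to Guti\'errez, Pantoja and Soto-Andrade \cite{GPS}, assigns operators to generators by means of abstract data, and requires the group to have a so-called Bruhat presentation. In this paper we determine how the two methods are related over an arbitrary finite ring.

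Let $A$ be a finite ring with involution $*$, let $\va=\pm1$, and put $\La=\{s\in A\,|\,s+\va s^*=0\}$. The group $G=\SL_*^\va(2,A)$ contains the Bruhat elements $h_t$, $u_b$, $\omega$, which generate a subgroup $G_1=\SSL_*^\va(2,A)$. A datum $(P,\chi,\gamma,\alpha,f)$ consists of a finite $A$-module $P$, a pairing $\chi$, a family of quadratic characters $\gamma(b,\cdot)$, a character $\alpha$ of $A^\times$ and a scalar $f$, subject to the axioms recalled in \S\ref{basic}. On a complex vector space $X$ with basis $(e_x)_{x\in P}$ it defines the operators
\begin{equation}\label{R}
R(h_t)e_x=\alpha(t)e_{(t^*)^{-1}x},\quad R(u_b)e_x=\gamma(b,x)e_x,\quad R(\omega)e_x=f\sum_{y\in P}\chi(x,y)e_y.
\end{equation}

The closest earlier result is the main theorem of Cruickshank, Guti\'errez Frez and Szechtman \cite[Theorem 12.5]{CGS}; see \cite{GV} for unitary groups over finite fields. They take $A=M(m,B)$, where $B$ has odd order and a suitable primitive additive character, and they assume that $m$ is even if $\va=1$. They exhibit one datum, with $P=B^m$, for which $R$ agrees on $G_1$ with the Weil representation of the Heisenberg method. They also find $[G:G_1]$ when $B$ is local.

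Our main result, Theorem \ref{main}, puts no condition on $A$ or $\va$. It applies to every \emph{quadratic} triple $(P,\chi,\gamma)$, a notion that lets $G$ act on a Heisenberg group in any characteristic. It says that $R$ extends to a representation of $G_1$ if and only if $(P,\chi,\gamma,\alpha,f)$ is a datum and
\begin{equation}\label{newgauss}
\sum_{x,y\in P}\gamma(a,x)\gamma(\va b,y)\chi(y,x)=\alpha(1+ab)|P|\quad\text{ whenever }a,b\in\La,\ 1+ab\in A^\times.
\end{equation}
The representations so obtained are exactly the Weil representations of $G_1$ in which all $u_b$ fix $e_0$. Such a representation extends to a Weil representation of $G$ if and only if $\alpha$ is trivial on certain explicit unipotent subgroups of $A^\times$, and it then does so in exactly $[G:G_1]$ ways.

For most rings these extra conditions are automatic. Suppose that $\La$ contains a unit and that no simple quotient of $A$ has centre $\F_2$ or $\F_4$. This covers all rings of \cite[Theorem 12.5]{CGS}. Theorem \ref{all} shows that then \emph{every} datum, with the axioms of \cite{CGS} unchanged, defines a Weil representation of the \emph{whole} group $G$. No Bruhat presentation is assumed. One would like this statement for all finite rings, but the examples of \S\ref{exam} show that it is false, even for quadratic triples.

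As for existence, Theorem \ref{exist} replaces the condition $2\in A^\times$ by the presence of a central element $\theta$ with $\theta+\theta^*=1$, and gives $\alpha$ and $f$ explicitly. In particular, it settles the case $\va=1$, $m$ odd, which is excluded in \cite{CGS}.

The proofs rest on two facts about the groups. Theorem \ref{index} gives $[G:G_1]$, and Theorem \ref{pres} shows that the Bruhat relations together with two further families define $G_1$. For local base rings, compare \cite[Theorem 4.4]{CGS} and \cite{CS}; for generation over $*$-local rings, see \cite{GLP}.

Several ideas come from elsewhere. Our quadratic triples are essentially the representations of form rings of Nebe, Rains and Sloane \cite{NRS1,NRS2}. These authors construct the \emph{projective} representation, generate the group with the help of partial Fourier transforms like our $Y_i$, and relate the scalars that occur to a Witt group. Our concern is to decide when the operators (\ref{R}) form an ordinary representation. The proof of Theorem \ref{index} combines a version of the coprime lemma of \cite{PS} with Dickson invariants, which First \cite{F} used in a similar way over semiperfect rings. Relation (R7) below and the use of elements of rank one come from Loos's theory of groups attached to Jordan pairs \cite{Lo}. For modules of odd order the existence of a canonical Weil representation is well known; see \cite{CMS,La}. Finally, \S\ref{suff} uses a theorem of Vaserstein \cite{V} on $K_1$.

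\section{The groups $\SL_*^\va(2,A)$ and $\SSL_*^\va(2,A)$}\label{groups}

Throughout, $A$ is a finite ring with an involution $*$, which may be the identity, and $\va=\pm1$. We write $J$ for the Jacobson radical, $\Ab=A/J$, and $\equiv$ for congruence modulo $J$. We use freely that $1+xy$ is a unit if and only if $1+yx$ is, that orthogonal idempotents lift from $\Ab$ to $A$, and that idempotents with conjugate images in $\Ab$ are conjugate.

Set $\La=\{s\in A\,|\,s+\va s^*=0\}$ and $\La^\times=\La\cap A^\times$. Then $x^*\La x\subseteq\La$ and $x-\va x^*\in\La$ for all $x\in A$. We extend $*$ to matrices by the conjugate transpose, and denote by $\La_k$ the analogue of $\La$ in $M(k,A)$. The group $G=\SL_*^\va(2,A)$ consists of all
\begin{equation}\label{unitary}
g=\mat abcd\quad\text{with}\quad a^*c,\ b^*d\in\La,\quad a^*d+\va c^*b=1.
\end{equation}
It contains the elements
$$
h_t=\mat t00{(t^*)^{-1}},\quad u_b=\mat1b01,\quad \omega=\mat01\va0,\quad \ell_b=\omega u_{\va b}\omega^{-1}=\mat10b1,
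$$
where $t\in A^\times$ and $b\in\La$. Condition (\ref{unitary}) means that $g^*\omega g=\omega$. Matrix multiplication verifies the following relations, in which $a,b\in\La$ and $s,t\in A^\times$:

(R1) $h_sh_t=h_{st}$;

(R2) $u_au_b=u_{a+b}$;

(R3) $\omega^2=h_\va$;

(R4) $h_tu_a=u_{tat^*}h_t$;

(R5) $\omega h_t=h_{(t^*)^{-1}}\omega$;

(R6) $u_s\omega u_{-\va s^{-1}}\omega u_s=\omega h_{-s^{-1}}$, if $s\in\La^\times$;

(R7) $u_a\ell_b=\ell_{bt^{-1}}h_tu_{t^{-1}a}$, if $t=1+ab$;

(R8) $u_a\ell_bu_a=\ell_bu_a\ell_b$, if $aba=-a$ and $bab=-b$.

\noindent The first six are the Bruhat relations. Let $G_1=\SSL_*^\va(2,A)$ be generated by the $h_t$, $u_b$ and $\omega$, and let $G_0$ be generated by the $h_t$, $u_b$ and $\ell_b$. Then $G_1=G_0\cup G_0\omega$. If the entry $a$ in (\ref{unitary}) is a unit, then $g=\ell_{ca^{-1}}h_au_{a^{-1}b}\in G_0$.

Let $p\in A$ be an idempotent, $p'=1-p$, and suppose that $t\in A^\times$ satisfies $tp^*=pt$. Then $(t^*)^{-1}p=p^*(t^*)^{-1}$, and $G$ contains
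\begin{equation}\label{tau}
\tau(p,t)=\mat{p'}{tp^*}{\va(t^*)^{-1}p}{p'^*},\quad\text{with inverse}\quad\mat{p'}{\va pt^*}{p^*t^{-1}}{p'^*}.
\end{equation}
This element preserves $pA\oplus p^*A$ and is the identity on $p'A\oplus p'^*A$. Its square is $h_k$, where $k=p'+\va t(t^*)^{-1}p$. Note that $\omega=\tau(1,1)$.

\section{The index of $\SSL_*^\va(2,A)$}

Each simple factor of $\Ab$ has the form $E=\mathrm{End}_F(N)$, with $F$ a finite field. If $E^*=E$, then $*$ is the adjoint map of a nondegenerate form on $N$, sesquilinear relative to $*|_F$, with $\langle y,x\rangle=\eta\langle x,y\rangle^*$ and $\eta=\pm1$. We call $E$ \emph{orthogonal} if $E^*=E$ and
$$
\langle x,sx\rangle=0,\quad s\in\La,\ x\in N.
$$
Taking $s=z-\va z^*$, we see that this forces $*|_F$ to be trivial and $\eta=\va$ in $F$. In odd characteristic the converse also holds.

Let $E_i=\mathrm{End}_{F_i}(N_i)$, $1\le i\le r$, be the orthogonal factors of $\Ab$. Fix pairwise orthogonal idempotents $p_1,\dots,p_r$ of $A$ such that $\overline{p_i}$ is a primitive idempotent of $E_i$. As $\overline{p_i}^{\,*}$ is conjugate to $\overline{p_i}$, there are units $t_i$ with $t_ip_i^*=p_it_i$. The elements $\tau_i=\tau(p_i,t_i)$ commute with one another.

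\begin{theorem}\label{index}
For $g$ as in (\ref{unitary}), let $\Delta_i(g)$ be the nullity of $a$ on $N_i$, modulo $2$. Then $\Delta=(\Delta_1,\dots,\Delta_r):G\to(\Z/2)^r$ is an epimorphism with kernel $G_0$, and $G$ is generated by $G_0$ and the $\tau_i$. Moreover,
$$
\omega\in G_0\iff\La^\times\neq\emptyset\iff\text{every }\dim N_i\text{ is even}.
$$
If these conditions hold then $[G:G_1]=2^r$. Otherwise $[G:G_1]=2^{r-1}$.
\end{theorem}

\begin{proof}
By (\ref{unitary}), $G$ preserves the hyperbolic quadratic form $(x,y)\mapsto\langle x,y\rangle$ on $N_i\oplus N_i$. The maximal totally singular subspaces fall into two families, distinguished by the parity of the dimension of their intersection with $0\oplus N_i$, and the orthogonal group permutes these families \cite[Chapter 11]{T}. Since $g(N_i\oplus0)\cap(0\oplus N_i)$ is isomorphic to the kernel of $a$ on $N_i$, the map $\Delta_i$ is a homomorphism. Clearly $\Delta(G_0)=0$, and the $\Delta(\tau_i)$ form the standard basis of $(\Z/2)^r$.

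Suppose that $\Delta(g)=0$. We claim that $a+bs\in A^\times$ for some $s\in\La$. Replacing $g$ by a suitable $g\ell_s$, we may assume that the right annihilator of $\overline a$ in $\Ab$ is as small as possible. Write it as $q\Ab$, with $q$ idempotent. We compute in $\Ab$. From $aq=0$ and (\ref{unitary}) we get
$$
q^*c^*a=0,\quad q^*c^*b=\va q^*,\quad a^*cq=0,\quad \va b^*cq=q.
$$
Let $s\in q^*\overline\La q$. If $(a+bs)v=0$, then multiplication by $q^*c^*$ gives $sv=0$, and so $av=0$. Thus the annihilator of $a+bs$ is $\{v\in q\Ab\,|\,sv=0\}$. By minimality $s=0$, that is, $q^*\overline\La q=0$.

Assume that $q$ has a nonzero component in a simple factor $E$. Suppose first that $E^*\ne E$. Since $cq$ has a nonzero component in $E$ and $a^*cq=0$, the element $a$ is singular in $E^*$. Hence $q^*$ also has a nonzero component in $E$, and $q^*zq\neq0$ for some $z\in E$. As $q^*z^*q\in E^*$, we get $q^*(z-\va z^*)q\ne0$, a contradiction.

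Therefore $E^*=E=\mathrm{End}_F(N)$, and $\langle x,\La y\rangle=0$ for all $x,y\in qN$. Every vector of $N$ has the form $zx$ with $x\in qN$, so $E$ is orthogonal. As $\Delta(g)=0$, the space $qN$ contains independent vectors $x,y$. Choose $z\in E$ with $zx=0$ and $\langle x,zy\rangle=1$. Then $\langle x,(z-\va z^*)y\rangle=1$, again a contradiction.

Thus $q=0$. This proves the claim and shows that $\ker\Delta=G_0$. Applied to $g=\omega$, the claim shows that $\omega\in G_0$ implies $\La^\times\ne\emptyset$. The converse follows from (R6). Finally $\Delta_i(\omega)$ is the parity of $\dim N_i$, which gives the remaining assertions.
\end{proof}

\section{Defining relations for $\SSL_*^\va(2,A)$}

Call $c\in\La$ \emph{small} if, for each $a\in\La$, either $1+ac\in A^\times$ or $c+cac\in J$. This property depends only on $\overline c$, and all elements of $\La\cap J$ have it. If $c$ is small then so are $-c$ and all $x^*cx$, because $1+ax^*cx$ is a unit if and only if $1+(xax^*)c$ is.

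\begin{lemma}\label{small}
The small elements generate the additive group $\La$.
\end{lemma}

\begin{proof}
Let $a,c\in\La$. Right multiplication by $\overline{1+ac}$ maps $\Ab\overline c$ into itself and induces the identity on $\Ab/\Ab\overline c$. So if $1+ac$ is not a unit, then $\Ab(\overline{c+cac})$ is properly contained in $\Ab\overline c$. Hence $c$ is small whenever $\Ab\overline c$ is minimal among the nonzero left ideals generated by an element of $\overline\La$.

Let $\La'$ be the subgroup generated by the small elements, and let $I$ be the ideal generated by $\La'$ and $J$. Then $\Ab=\overline I\times I'$ with both factors $*$-stable. The projection of $\overline\La$ to $I'$ lies in $\overline\La$, since it has the form $s\mapsto x^*sx$. If it were nonzero, the first paragraph would produce a small $c$ with $0\neq\overline c\in I'$. Therefore $\La\subseteq I$.

Next, $z-\va z^*\in\La'$ for all $z\in I$. This is clear for $z\in J$, and for $z=x^*cy$ with $c$ small we have
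$$
z-\va z^*=(x+y)^*c(x+y)-x^*cx-y^*cy.
$$
Now write $1=q_1+\dots+q_n$ in $A$, where each $\Ab\overline{q_i}$ is a minimal left ideal. For $b\in\La$, put $z_{ij}=q_i^*bq_j\in I$. Then $b=\sum_i z_{ii}+\sum_{i<j}(z_{ij}-\va z_{ij}^*)$, and each $z_{ii}$ is small by the first paragraph. Thus $b\in\La'$.
\end{proof}

\begin{theorem}\label{pres}
The group $G_1$ is presented by the generators $h_t,u_b,\omega$ and the relations (R1)--(R8), where $\ell_b$ stands for $\omega u_{\va b}\omega^{-1}$.
\end{theorem}

\begin{proof}
We work in the abstract group $\widetilde G$ so presented. Let $\widetilde G_0$ be generated by the $h_t,u_b,\ell_b$, let $\BB$ be the subgroup of all $h_tu_b$, and let $\LL$ be the subgroup of all $\ell_b$. By (R1)--(R5), we have $h_t\ell_bh_t^{-1}=\ell_{(t^*)^{-1}bt^{-1}}$ and $\widetilde G=\widetilde G_0\cup\widetilde G_0\omega$. By (R7) and its inverse,
\begin{equation}\label{swap}
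u_a\ell_b\in\ell_{b(1+ab)^{-1}}\BB\quad\text{and}\quad\ell_bu_a\in\BB\LL,\quad\text{ if }1+ab\in A^\times.
\end{equation}

We claim that $\widetilde G_0$ equals $\Omega=\BB\LL\BB$. By Lemma \ref{small} it suffices to show that $\Omega\ell_c\subseteq\Omega$ for small $c$. As the $h_t$ permute these $\ell_c$ by conjugation, we need only prove that $\ell_bu_a\ell_c\in\Omega$ for $a,b\in\La$ and $c$ small. If $1+ac$ is a unit, this follows from (\ref{swap}). In particular, $\Omega\ell_j\subseteq\Omega$ for $j\in\La\cap J$.

We may therefore assume that $cac\equiv-c$. Choose $n\geq1$ such that $(-ac)^n$ is idempotent, and set
$$
a_1=(-ac)^{2n-1}a,\quad c_1=c(-ac)^n.
$$
These elements lie in $\La$ and satisfy $a_1c_1a_1=-a_1$, $c_1a_1c_1=-c_1$ and $c_1\equiv c$. Hence $c_1$ is small, and so is $a_1=\va a_1^*c_1a_1$. Moreover $c(a-a_1)c\in J$. Thus $1+(a-a_1)c$ is a unit, and (\ref{swap}) gives $u_{a-a_1}\ell_c\in\ell_{c_1}\ell_j\BB$ with $j\in\La\cap J$. It is now enough to prove that $\ell_bu_{a_1}\ell_{c_1}\in\Omega$.

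If $1+a_1b$ is a unit, this follows from (\ref{swap}). If not, then $a_1ba_1\equiv-a_1$ because $a_1$ is small. Thus $a_1(b-c_1)a_1\in J$, and $1+a_1(b-c_1)$ is a unit. By (R8) and (\ref{swap}),
$$
\ell_bu_{a_1}\ell_{c_1}=\ell_{b-c_1}\,\ell_{c_1}u_{a_1}\ell_{c_1}=\ell_{b-c_1}u_{a_1}\,\ell_{c_1}u_{a_1}\in\BB\LL\BB.
$$
This proves the claim.

If an element of $\BB\ell_b\BB$ maps to the identity matrix, then $b=0$. The element then lies in $\BB$, which embeds in $G$. So $\widetilde G_0$ embeds in $G$. If an element of $\widetilde G_0\omega$ maps to the identity, then $\La^\times\ne\emptyset$ by Theorem \ref{index}, and (R6) shows that $\widetilde G=\widetilde G_0$.
\end{proof}

\section{Basic assumptions}\label{basic}

Let $P$ be a finite left $A$-module, $\chi:P\times P\to\C^\times$ a function additive in each variable, and $\gamma:\La\times P\to\C^\times$ a function additive in the first variable. Put
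$$
\Gamma(b)=\sum_{x\in P}\gamma(b,x).
$$
Let $\alpha$ be a linear character of $A^\times$ and let $f\in\C^\times$. The tuple $(P,\chi,\gamma,\alpha,f)$ is a \emph{datum} if the following hold for all $x,y\in P$.

(D1) $\chi$ is nondegenerate and $\chi(y,x)=\chi(x,y)^{-\va}$.

(D2) $\chi(tx,y)=\chi(x,t^*y)$ and $\gamma(b,tx)=\gamma(t^*bt,x)$, for $t\in A^\times$ and $b\in\La$.

(D3) $\gamma(b,x+y)=\gamma(b,x)\gamma(b,y)\chi(bx,y)$, for $b\in\La^\times$.

(D4) $\alpha(t^*t)=1$ for $t\in A^\times$, and $f^2|P|=\alpha(\va)$.

(D5) $f\alpha(-s)\Gamma(s)=1$, for $s\in\La^\times$.

\noindent These are the axioms of \cite[\S12]{CGS}, rearranged. Indeed, the axiom $\alpha(t^*t)\chi(tx,y)=\chi(x,t^*y)$ found there splits in two on setting $x=0$, and the last axiom there is (D5) by \cite[Lemma 12.1]{CGS}.

These axioms only involve units; for instance, (D3) is void if $\La^\times=\emptyset$. We call the triple $(P,\chi,\gamma)$ \emph{quadratic} if (D1) holds, (D2) holds for all $t\in A$, (D3) holds for all $b\in\La$, and
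\begin{equation}\label{trace}
\gamma(z-\va z^*,x)=\chi(zx,x),\quad z\in A,\ x\in P.
\end{equation}

Suppose, for example, that $A$ has a central element $\theta$ with $\theta+\theta^*=1$. Let $\chi$ satisfy (D1) and $\chi(tx,y)=\chi(x,t^*y)$ for all $t\in A$. Then
\begin{equation}\label{theta}
\gamma(b,x)=\chi(\theta bx,x)
\end{equation}
gives a quadratic triple, by direct verification. No other $\gamma$ does, because $b=\theta b-\va(\theta b)^*$ for $b\in\La$. The triple of \cite[Theorem 12.5]{CGS} is of this kind, with $P=B^m$, $\chi(x,y)=\beta(2x^*y)$ and $\theta=1/2$.

Until the end of \S\ref{comp} we fix a quadratic triple. For $x,y\in P^k$ and $T\in\La_k$ we set
$$
\chi(x,y)=\prod_i\chi(x_i,y_i),\quad\gamma(T,x)=\prod_i\gamma(T_{ii},x_i)\prod_{i<j}\chi(T_{ij}x_j,x_i),\quad\Gamma(T)=\sum_{x\in P^k}\gamma(T,x).
$$

\begin{lemma}\label{matrix}
For $T\in\La_k$, $C\in M(k,A)$ and $x,y\in P^k$, we have
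$$
\gamma(T,x+y)=\gamma(T,x)\gamma(T,y)\chi(Tx,y),\quad\gamma(T,Cx)=\gamma(C^*TC,x).
$$
In particular, $\Gamma(C^*TC)=\Gamma(T)$ if $C$ is invertible.
\end{lemma}

\begin{proof}
Both identities are additive in $T$. If $T=Z-\va Z^*$, then (D1) and (\ref{trace}) give $\gamma(T,x)=\chi(Zx,x)$, from which both follow. If $T$ has only one nonzero entry, lying on the diagonal, they follow from (D2) and repeated use of (D3). Matrices of these two kinds generate $\La_k$.
\end{proof}

The values of $\gamma$ are roots of unity, so (D3) also gives
\begin{equation}\label{abs}
|\Gamma(b)|^2=\sum_{x,y\in P}\gamma(b,x)\chi(bx,y)=|P|\sum_{bx=0}\gamma(b,x),\quad b\in\La.
\end{equation}

\section{The Schr\"odinger representation and its intertwining operators}

The Heisenberg group $H$ is the set $\C^\times\times P^2$ with multiplication
$$
(\lambda,v)(\lambda',v')=(\lambda\lambda'\chi(Kv,v'),v+v'),\quad K=\mat0010.
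$$
For $g\in G$ put $T_g=g^*Kg-K$. This matrix lies in $\La_2$, since $K+\va K^*=\va\omega$. Moreover $T_{gg'}=g'^*T_gg'+T_{g'}$. By Lemma \ref{matrix}, the formula
$$
{}^g(\lambda,v)=(\lambda\gamma(T_g,v),gv)
$$
defines an action of $G$ on $H$ by automorphisms. This is the usual action of Weil's pseudosymplectic group \cite{W}.

The Schr\"odinger representation of $H$ on $X$ sends $(\lambda,(x,y))$ to $\lambda S(x,y)$, where
$$
S(x,y)e_z=\chi(x,z)e_{z+y}.
$$
It is irreducible, because the $S(x,0)$ separate the lines $\C e_z$ and the $S(0,y)$ permute them transitively. In the setting of \cite{CGS}, the map $(b,(x,y))\mapsto(\beta(b+x^*y),(x,y))$ is a $G$-equivariant homomorphism from the Heisenberg group used there to $H$, and it identifies the two Schr\"odinger representations.

We say that $Y\in\GL(X)$ \emph{lifts} $g\in G$ if $YS(v)Y^{-1}=\gamma(T_g,v)S(gv)$ for all $v\in P^2$. By Schur's lemma, a lift is unique up to a scalar, and a nonzero operator $Y$ lifts the element (\ref{unitary}) if and only if, for all $x,y\in P$,
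\begin{equation}\label{lift}
YS(x,0)=\gamma(c^*a,x)S(ax,cx)Y,\quad YS(0,y)=\gamma(d^*b,y)S(by,dy)Y.
\end{equation}
A \emph{Weil representation} of $G$ or $G_1$ is a representation $W$ on $X$ such that each $W(g)$ lifts $g$. We call it \emph{normalized} if $W(u_b)e_0=e_0$ for all $b\in\La$.

\begin{lemma}\label{lifts}
For any $\alpha$ and $f$, the operators (\ref{R}) lift $h_t$, $u_b$ and $\omega$. The element $\tau(p,t)$ is lifted by the operator $Y$ given by
\begin{equation}\label{Y}
Ye_z=\sum_{w\in p^*P}\chi(tz,w)e_{w+p'^*z}.
\end{equation}
Consequently, every element of $G$ has a lift.
\end{lemma}

\begin{proof}
For $h_t$ and $u_b$, the equations (\ref{lift}) follow from (D2) and (D3). For $\tau(p,t)$ we have $c^*a=d^*b=0$. The second equation in (\ref{lift}) holds because $\chi(pty,w+p'^*z)=\chi(ty,w)$ for $w\in p^*P$. For the first, put $y_0=\va(t^*)^{-1}px\in p^*P$. Shifting $w$ by $y_0$ gives
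$$
S(p'x,y_0)Ye_z=\chi(p'x,z)\chi(tz,-y_0)Ye_z=\chi(p'x,z)\chi(px,z)Ye_z=YS(x,0)e_z.
$$
The case $p=t=1$ deals with $\omega$. The last assertion follows from Theorem \ref{index}.
\end{proof}

Let $Y_i$ be the lift (\ref{Y}) of $\tau_i$. The decomposition $P=p_1^*P\oplus\dots\oplus p_r^*P\oplus(1-\sum p_i^*)P$ makes $X$ a tensor product, and $Y_i$ acts on the $i$th factor only. Hence the $Y_i$ commute.

\section{Comparison}\label{comp}

We introduce two further conditions on $\alpha$, the first of which is (\ref{newgauss}).

(D6) $\Gamma\mat a1{-\va}{\va b}=\alpha(1+ab)|P|$, whenever $a,b\in\La$ and $1+ab\in A^\times$.

(D7) $\alpha(1+n)=1$, for all $n\in p_iA(1-p_i)$ and $1\le i\le r$.

\begin{theorem}\label{main}
Let $A$ be any finite ring with involution, let $\va=\pm1$, and let $(P,\chi,\gamma)$ be a quadratic triple. Let $\alpha$ be a linear character of $A^\times$, let $f\in\C^\times$, and define $R$ by (\ref{R}).

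(a) $R$ extends to a representation $W$ of $\SSL_*^\va(2,A)$ if and only if (D4), (D5) and (D6) hold. In that case $W$ is a normalized Weil representation. Every normalized Weil representation of $\SSL_*^\va(2,A)$ arises in this way from a unique pair $(\alpha,f)$.

(b) This $W$ extends to a Weil representation of $\SL_*^\va(2,A)$ if and only if (D7) holds. It then has exactly $[G:G_1]$ such extensions. Each of them satisfies $W(\tau_i)=c_iY_i$, where $c_i^2=\alpha(k_i)/|p_i^*P|$ and $\tau_i^2=h_{k_i}$.
\end{theorem}

\begin{proof}
Let $\pi$ and $\sigma$ be the linear forms on $X$ that give the coefficient of $e_0$ and the sum of all coefficients, and put $\mathbf 1=\sum_xe_x$. The operator $R(\ell_b)=R(\omega)R(u_{\va b})R(\omega)^{-1}$ is given by
$$
R(\ell_b)e_z=\frac1{|P|}\sum_{x,y\in P}\gamma(\va b,y)\chi(y,x-z)e_x.
$$
In particular, $R(\ell_b)\mathbf 1=\mathbf 1$ and $\sigma R(\ell_b)=\sigma$.

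(a) By Lemma \ref{lifts}, $R$ preserves each of (R1)--(R8) up to a scalar. We determine these scalars. Relations (R1), (R2) and (R4) hold, as one sees by applying them to $e_0$. Now apply the two sides of (R3), (R5) and (R6) to $e_0$ and evaluate $\pi$. We find that these relations hold if and only if, respectively,
$$
f^2|P|=\alpha(\va),\quad\alpha(t)=\alpha(t^*)^{-1},\quad f\Gamma((s^*)^{-1})=\alpha(-s^{-1}).
$$
Together these amount to (D4) and (D5). Next apply the two sides of (R7) to $e_0$ and evaluate $\sigma$. This gives
$$
\frac1{|P|}\sum_{x,y\in P}\gamma(a,x)\gamma(\va b,y)\chi(y,x)\quad\text{and}\quad\alpha(1+ab).
$$
Thus (R7) holds if and only if (D6) does.

We claim that (R8) always holds. Suppose that $aba=-a$ and $bab=-b$, and put $Z=R(u_a)R(\ell_b)$. Then $ZR(u_a)Z^{-1}=\lambda R(\ell_b)$ for a scalar $\lambda$, and we must show that $\lambda=1$. Taking traces gives $\Gamma(a)=\lambda\Gamma(\va b)$. The idempotent $q=-ba$ satisfies $qP=bP$ and $q^*aq=a$, and we have $b^*ab=\va b$. Hence
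$$
\Gamma(a)=\sum_{x\in P}\gamma(a,qx)=\sum_{x\in P}\gamma(a,bx)=\Gamma(\va b).
$$
If $ax=0$ then $\gamma(a,x)=\gamma(a,qx)=1$, so $\Gamma(a)\ne0$ by (\ref{abs}). Therefore $\lambda=1$.

The first assertion now follows from Theorem \ref{pres}, and the second from Lemma \ref{lifts}. Conversely, since lifts are unique up to scalars, a normalized Weil representation has the form (\ref{R}) for a unique pair $(\alpha,f)$.

(b) Fix $i$ and write $p,t,\tau,Y$ for $p_i,t_i,\tau_i,Y_i$. As $G_0$ is normal in $G$, there is a linear character $\delta=\delta_i$ of $G_0$ such that
\begin{equation}\label{delta}
YW(g)=\delta(g)W(\tau g\tau^{-1})Y,\quad g\in G_0.
\end{equation}
We show that $\delta=1$ if and only if (D7) holds for this $i$.

For an upper or lower triangular $g\in G$, let $\alpha(g)$ be the value of $\alpha$ on its $(1,1)$ entry. If $g$ is upper triangular, then $W(g)$ multiplies $e_0$ and $\pi$ by $\alpha(g)$. If $g$ is lower triangular, it does the same to $\mathbf 1$ and $\sigma$. Now
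$$
Ye_0=\sum_{w\in p^*P}e_w,\quad Y\mathbf 1=|p^*P|\sum_{w\in p'^*P}e_w,
$$
and neither $\pi$ nor $\sigma$ vanishes on either of these vectors. So (\ref{delta}) yields
\begin{equation}\label{ratio}
\delta(g)=\alpha(g)/\alpha(\tau g\tau^{-1}),\quad\text{ if both $g$ and $\tau g\tau^{-1}$ are triangular}.
\end{equation}

From (\ref{tau}) we obtain
$$
\tau u_b\tau^{-1}=1+\begin{pmatrix}p'\\ \va(t^*)^{-1}p\end{pmatrix}b\begin{pmatrix}p^*t^{-1}&p'^*\end{pmatrix},\quad
\tau\ell_b\tau^{-1}=1+\begin{pmatrix}tp^*\\ p'^*\end{pmatrix}b\begin{pmatrix}p'&\va pt^*\end{pmatrix}.
$$
The group $\La$ is the sum of $p\La p^*$, $p'\La p'^*$ and $\{z-\va z^*\,|\,z\in p'Ap^*\}$. For $b$ in either of the first two summands, $\tau u_b\tau^{-1}$ is unitriangular, so $\delta(u_b)=1$. For $b=z-\va z^*$ in the third, $\tau u_b\tau^{-1}=h_{1+n}$, where $n=zt^{-1}$ runs through $p'Ap$. In the same way, $\delta(\ell_b)=1$ for $b$ in $p^*\La p$ or $p'^*\La p'$, while for $b=z-\va z^*$ with $z\in p^*Ap'$ we have $\tau\ell_b\tau^{-1}=h_{1+n}$, where $n=tz$ runs through $pAp'$. The map $s\mapsto ts^*t^{-1}$ interchanges $1+pAp'$ and $1+p'Ap$, and it inverts $\alpha$ by (D4). By (\ref{ratio}), $\delta$ is therefore trivial on all $u_b$ and $\ell_b$ if and only if (D7) holds for $i$.

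Assume that it does. We must still check that $\delta(h_s)=1$ for $s\in A^\times$. Let $n\in pAp'\cup p'Ap$. We saw that $h_{1+n}=\tau g\tau^{-1}$ with $g$ unitriangular. Since $\tau^2$ is diagonal, $\tau h_{1+n}\tau^{-1}$ is unitriangular, and so $\delta(h_{1+n})=\alpha(1+n)=1$. If $s\in p+p'Ap'$ then $\tau$ commutes with $h_s$. If $s\in pAp+p'$ then $\tau h_s\tau^{-1}=h_{s'}$, with $s'=t(s^*)^{-1}t^{-1}$. In both cases $\delta(h_s)=1$ by (\ref{ratio}).

The units just considered generate $A^\times$. Indeed, $pAp$ is local, and for any unit $s$ we have $p=(ps^{-1}p)(psp)+ps^{-1}p'sp$. So for $s_1=s$ or $s_1=(1+ps^{-1}p')s$, the corner $ps_1p$ is invertible in $pAp$. Block Gaussian elimination writes $s_1$ as a product of the required kind. Hence $\delta=1$.

If $W$ extends to a Weil representation of $G$, then $W(\tau_i)$ is a multiple of $Y_i$. Thus every $\delta_i=1$, and (D7) holds.

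Conversely, assume (D7). Let $\widehat G$ be the group of all pairs $(g,Z)$ such that $Z$ lifts $g$. Since every $\delta_i=1$, the subgroup $G_0'=\{(g,W(g))\,|\,g\in G_0\}$ is normal in $\widehat G$. The quotient is generated by the scalars and the commuting elements $(\tau_i,Y_i)$, so it is abelian. The Weil representations $W'$ of $G$ extending $W$ correspond, through $Z=\psi(g,Z)W'(g)$, to the linear characters $\psi$ of $\widehat G$ extending the character $(g,\lambda W(g))\mapsto\lambda$ of the preimage of $G_1$. The latter character is trivial on $G_0'$, so it has exactly $[G:G_1]$ extensions. Finally, $\pi(Y_i^2e_0)=|p_i^*P|$, which gives the value of $c_i^2$.
\end{proof}

\begin{note}
The operators (\ref{R}) can only produce normalized representations. If $6\in A^\times$ this is no restriction. Indeed, any Weil representation has $W(u_b)=\kappa(b)R(u_b)$ for a character $\kappa$ of $\La$, and (R4) with $t=2$ gives $\kappa(3b)=1$.
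\end{note}

\section{When the original axioms suffice}\label{suff}

Two matrices in $\La_k$ are \emph{congruent} if they are $T$ and $C^*TC$ for some $C\in\GL(k,A)$.

\begin{lemma}\label{diag}
If $T\in\La_2$ is invertible and $s\in\La^\times$, then $T'=T\oplus s$ is congruent to a diagonal matrix.
\end{lemma}

\begin{proof}
It suffices to prove this over $\Ab$, for a matrix with invertible diagonal entries and all other entries in $J$ is diagonalized by the Gram--Schmidt process.

Over a pair of factors $E\times E^*$ with $E\neq E^*$, take $C$ to be $T'^{-1}$ over $E$ and the identity over $E^*$. Over a factor $E=E^*=\mathrm{End}_F(N)$, we must split $N^3$ into three subspaces of dimension $\dim N$ that are orthogonal for the nondegenerate form $\langle x,T'y\rangle$. If this form is not alternating, it has an orthogonal basis (see \cite{A} for symmetric forms in characteristic $2$). If it is alternating, it has a symplectic basis, and $\dim N$ is even because $\langle x,sy\rangle$ is nondegenerate and alternating. In either case the splitting exists.
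\end{proof}

\begin{theorem}\label{redundant}
Suppose that $\La^\times\ne\emptyset$, and that $\Ab$ has no simple factor $M(2,\F_2)$ and at most one simple factor $\F_2$. Then every datum whose triple is quadratic satisfies (D6) and (D7).
\end{theorem}

\begin{proof}
Vaserstein \cite{V} proved that, for a semilocal ring with these restrictions on its simple factors, the natural map $A^\times/[A^\times,A^\times]\to K_1(A)$ is an isomorphism. So $\alpha$ extends to a character of $K_1(A)$, and hence of each $\GL(k,A)$. We denote these characters by $\alpha$ as well. The units $1+xy$ and $1+yx$ have the same class in $K_1(A)$. Taking $x=p_i$ and $y=n$ gives (D7).

Every class in $K_1(A)$ contains a unit, and $*$ preserves the elementary subgroup. Hence $\alpha(C^*C)=1$ for all $C\in\GL(k,A)$, by (D4). For invertible $T\in\La_k$ put
$$
\Phi(T)=f^k\alpha(-T)\Gamma(T).
$$
Then $\Phi$ is multiplicative on direct sums, invariant under congruence by Lemma \ref{matrix}, and equal to $1$ on $\La^\times$ by (D5). By Lemma \ref{diag}, $\Phi(T)=1$ for every invertible $T\in\La_2$.

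Let $T$ be the matrix in (D6). We have
$$
T\mat10{-a}1\mat0{-1}10=\mat10{\va b}{\va(1+ba)},
$$
so $T$ is invertible and $\alpha(-T)=\alpha(T)=\alpha(\va)\alpha(1+ba)$. Since $1+ba=(1+ab)^*$, the equation $\Phi(T)=1$ and (D4) give $\Gamma(T)=\alpha(1+ab)|P|$.
\end{proof}

\begin{theorem}\label{all}
Suppose that $\La^\times\ne\emptyset$ and that no simple factor of $\Ab$ has centre $\F_2$ or $\F_4$ (the latter holds if $2\in A^\times$). Then the triple of every datum is quadratic, and the operators (\ref{R}) extend, in exactly $2^r$ ways, to a Weil representation of $\SL_*^\va(2,A)$. Every normalized Weil representation is obtained in this manner.
\end{theorem}

\begin{proof}
By Theorems \ref{index}, \ref{main} and \ref{redundant}, we need only show that the triple is quadratic.

A square matrix over a field with more than $2$ elements is the difference of an upper and a lower triangular matrix whose diagonal entries avoid $0$. If the field has more than $4$ elements, we can make them avoid $-1$ as well. It follows that $A$ is additively generated by $A^\times$, and also by $2A$ together with
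$$
U=\{t\in A\,|\,t,\,1+t\in A^\times\}.
$$
In particular, $\chi(tx,y)=\chi(x,t^*y)$ for all $t\in A$.

Fix $s\in\La^\times$. There is $s'\in\La^\times$ with $\overline{s'}=\lambda\overline s$, where $\lambda$ is central in $\Ab$ and $1-\lambda$ is invertible. Indeed, on the factor of $A$ of odd order take $s'=-s$. On the factor of $2$-power order take $s'=x^*sx$, where $\overline x$ is a central unit such that $1-\overline x^*\overline x$ is invertible; such an $x$ exists because the centres have more than $4$ elements. Let $c$ be small. If neither $s+c$ nor $s'+c$ is a unit, then $c\equiv-cs^{-1}c$ and $c\equiv-cs'^{-1}c$. This gives $\overline c=\lambda\overline c$, so $c\in J$ and $s+c$ is a unit after all. Thus $c$ is a difference of two elements of $\La^\times$. By Lemma \ref{small}, $\La^\times$ generates $\La$, and so (D3) holds for all $b\in\La$. In particular $\gamma(b,0)=1$.

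Fix $x\in P$. For $z,t\in A$ and $b\in\La$, set
$$
d(z)=\gamma(z-\va z^*,x)/\chi(zx,x),\quad\rho_b(t)=\gamma(b,tx)/\gamma(t^*bt,x).
$$
Then $d$ is a character of the additive group of $A$, each $\rho_b$ equals $1$ at $0$ and on $A^\times$, and (D3) gives
\begin{equation}\label{rho}
\rho_b(t+t')\,d(t'^*bt)=\rho_b(t)\rho_b(t').
\end{equation}
Taking $t=-1$ and $t'=1$, we see that $d$ is trivial on $\La$. By (D1), $d(z+\va z^*)=1$ for all $z$. Hence $d$ is trivial on $2A$. Taking $b=s$, $t\in U$ and $t'=1$, we see that $d$ is trivial on $sU$. Therefore $d=1$, which is (\ref{trace}). Now (\ref{rho}) shows that $\rho_b$ is a character. It is trivial on $A^\times$, hence on $A$. So (D2) holds for all $t\in A$.
\end{proof}

\begin{note}
Outside the hypotheses of Theorem \ref{all}, we make no comparison for data whose triple is not quadratic. For such a datum, Theorem \ref{pres} and \cite[Theorem 12.4]{CGS} still show that $R$ extends to $G_1$ if and only if it preserves (R7) and (R8).
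\end{note}

\section{Existence of data}

The ring $A$ is the product of a $*$-stable ring of odd order and one of $2$-power order. The group $G$ and the module $P$ split accordingly, and the tensor product of Weil representations of the two factors is a Weil representation of $G$. So the two cases can be treated separately. For $t\in A^\times$, let $\mu(t)$ be the sign of the permutation $x\mapsto tx$ of $P$.

\begin{theorem}\label{exist}
Suppose that $A$ has a central element $\theta$ with $\theta+\theta^*=1$. Then, for every quadratic triple, $\SL_*^\va(2,A)$ has a normalized Weil representation. It may be given on the Bruhat elements by (\ref{R}), with $\alpha$ and $f$ as follows.

(a) If $|A|$ is odd, then $\alpha=\mu$. If $\va=-1$ then $f=\mu(-1)/\Gamma(1)$. If $\va=1$ then $|P|=\nu^2$ for a positive integer $\nu$, and $f=(-1)^{(\nu-1)/2}/\nu$.

(b) If $|A|$ is a power of $2$, then $\La^\times\ne\emptyset$, $\alpha=1$, and $f=1/\Gamma(s)$ for any $s\in\La^\times$.
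\end{theorem}

\begin{proof}
(a) We use the normalization of \cite{CMS} and \cite[Theorem 7.1]{CGS}. The operator $\iota:e_x\mapsto e_{-x}$ lifts the central element $h_{-1}$ and has trace $1$. It therefore commutes with every lift, and its eigenspaces $X_\pm$ satisfy $\dim X_+=\dim X_-+1$. If $Z$ lifts $g$, then
$$
W(g)=\frac{\det(Z|_{X_-})}{\det(Z|_{X_+})}\,Z
$$
does not depend on the choice of $Z$. Hence $W$ is a Weil representation of $G$.

For $Z=R(u_b)$ the two determinants agree, so $W$ is normalized and Theorem \ref{main} applies. For the permutation operator $Z$ lifting $h_t$, both determinants are $\pm1$, so their ratio is $\det Z$. Thus $\alpha(t)=\mu((t^*)^{-1})$, and (D4) gives $\alpha=\mu$. If $\va=-1$, then (D5) with $s=1$ determines $f$.

Let $\va=1$, put $\nu=\sqrt{|P|}$, and let $Z$ be the operator $R(\omega)$ with $1/\nu$ in place of $f$. Then $Z^2=1$. As $|P|$ is odd, (D1) gives $\chi(x,x)=1$, so both $Z$ and $Z\iota$ have trace $\nu$. Thus $\nu$ is an odd integer, and $Z$ has trace $\nu$ on $X_+$ and $0$ on $X_-$. The eigenvalue $-1$ therefore has multiplicity $(\nu-1)^2/4$ on $X_+$, and the even multiplicity $(\nu^2-1)/4$ on $X_-$. Hence $W(\omega)=(-1)^{(\nu-1)/2}Z$.

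(b) Here $\theta-\theta^*=2\theta-1$ is a unit. So $\La^\times$ contains $1$ or $\theta-\theta^*$, and $*$ is nontrivial on the centre of every $*$-stable simple factor of $\Ab$. In particular, $r=0$.

We claim that any two invertible $T,T'\in\La_k$ are congruent. Over $\Ab$ this holds by the uniqueness of nondegenerate hermitian forms of given dimension over a finite field, the factors $E\times E^*$ being handled as in Lemma \ref{diag}. If $T'-T$ has entries in $J^j$, with $j\geq1$, put $C=1+\theta T^{-1}(T'-T)$. Then $T'-C^*TC$ has entries in $J^{2j}$. The claim follows by iteration.

Let $s\in\La^\times$. Then $\Gamma(T)=\Gamma(s)^k$ for all invertible $T\in\La_k$, and $\Gamma(s)^2=\Gamma(s)\Gamma(-s)=|P|$ by (\ref{abs}). So (D4)--(D7) hold with $\alpha=1$ and $f=1/\Gamma(s)$, and Theorem \ref{main} applies.
\end{proof}

\begin{cor}
Let $B$, $\beta$ and $A=M(m,B)$ be as in \cite[Theorem 12.5]{CGS}, but let $m$ be arbitrary. Then the Weil representation of \cite[Theorem 7.1]{CGS} is given on the Bruhat elements by a datum with $P=B^m$ and $\alpha=\mu$. If $\va=1$, then
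$$
f=(-1)^{(|B|^{m/2}-1)/2}\,|B|^{-m/2}.
$$
Moreover, if $a,b\in\La$ and $1+ab$ is invertible, then
$$
\sum_{x,y\in B^m}\beta(-\va x^*ax-y^*by+2y^*x)=\mu(1+ab)\,|B|^m.
$$
\end{cor}

\begin{proof}
That representation is the one constructed in the proof of Theorem \ref{exist}(a). The last formula is (D6).
\end{proof}

\section{Examples}\label{exam}

\begin{example}
Let $O=(\Z/2^k)[\theta]$, where $\theta^2-\theta+1=0$ and $\theta^*=1-\theta$. Let $B=O[\Pi]$ be the group ring of any finite group $\Pi$, with $g^*=g^{-1}$ for $g\in\Pi$. Put $\beta(b)=\lambda(b_1+b_1^*)$, where $b_1$ is the coefficient of the identity and $\lambda$ is a faithful character of $\Z/2^k$. Take $A=M(m,B)$, $\va=-1$, $P=B^m$ and $\chi(x,y)=\beta(x^*y)$, and define $\gamma$ by (\ref{theta}). Theorem \ref{exist}(b) gives an explicit Weil representation of the unitary group $\SL_*^-(2,A)$, although $2$ is nilpotent in $B$.
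\end{example}

\begin{example}
The hypothesis on $\theta$ cannot simply be omitted. Take $A=\Z/4$, $\va=-1$, $P=\Z/2$, $\chi(x,y)=(-1)^{xy}$ and $\gamma(b,x)=i^{bx^2}$. This triple is quadratic. For $a=b=2$ the left side of (\ref{newgauss}) is $-2$, while the right side is $2$ for every $\alpha$. So there is no normalized Weil representation.
\end{example}

The remaining examples show that none of the three hypotheses of Theorem \ref{redundant} can be dropped. They use the following triple, which is available for every $A$. Let $M$ be a nonzero finite left $A$-module, let $A$ act on its character group $\widehat M$ by $(a\xi)(x)=\xi(a^*x)$, and set
$$
P=M\oplus\widehat M,\quad\chi((x,\xi),(x',\xi'))=\xi'(x)\xi(x')^{-\va},\quad\gamma(b,(x,\xi))=\xi(bx).
$$
This triple is quadratic, and $\Gamma(T)=|M|^k$ for every invertible $T\in\La_k$. Thus (D6) says that $\alpha(1+ab)=1$.

\begin{example}
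Let $A=\F_3\times M(2,\F_3)$, with the identity involution on the first factor and the adjugate on the second, and let $\va=1$. Then $\La$ consists of the traceless matrices in the second factor, so $\La^\times=\emptyset$. Let $\alpha$ be the determinant of the second component, viewed in $\{\pm1\}$, and let $f=1/|M|$. This is a datum. For the matrix units $a=e_{12}$ and $b=e_{21}$ we have $\alpha(1+ab)=-1$. So $R$ does not extend to $G_1$.
\end{example}

\begin{example}
Let $A$ be the $\F_2$-algebra with basis $q_1,q_2,z,z^*$. Here $q_1,q_2$ are $*$-invariant orthogonal idempotents with sum $1$, and $z=q_1zq_2$, $zz^*=z^*z=0$. Then $\Ab=\F_2\times\F_2$ and $\La^\times=\{1,1+z+z^*\}$. Put $\alpha(1+jz+j'z^*)=(-1)^{j+j'}$ and $f=1/|M|$. This is a datum. For $a=q_1$ and $b=z+z^*$ we have $\alpha(1+ab)=\alpha(1+z)=-1$. Again $R$ does not extend to $G_1$.
\end{example}

\begin{example}
Let $A=M(2,\Z/4)$, with transposition, and let $\va=1$. Then $\Ab=M(2,\F_2)$ is orthogonal, and $\overline\La$ consists of $0$ and the permutation matrix of order $2$. Let $\alpha$ be the sign character of $\GL(2,\F_2)\cong S_3$, inflated to $A^\times$, and let $f=-1/|M|$. Conditions (D4) and (D5) hold. So does (D6), since $1+ab$ is a unit only when $1+ab\equiv1$. However $\alpha(1+e_{12})=-1$, so (D7) fails. Thus $R$ defines a Weil representation of the subgroup $G_1$, of index $2$, which does not extend to a Weil representation of $G$.
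\end{example}

\end{document}
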